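\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bc}{{\mathbf c}}

\title[Full Euler equations with spherical symmetry]{Global Entropy Solutions to the Full Euler Equations with Spherical Symmetry and Large Data, Including the Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct global entropy solutions of the full, non-isentropic Euler equations that are spherically symmetric, have large initial data and extend across the origin. The gas fills a ball of $\R^N$, $N\ge2$, and $1<\gamma\le1+\frac2N$. The first theorem treats piecewise smooth data of any size, with velocity of either sign, whose jumps open no vacuum and generate at least one shock. Mass, momentum and energy are conserved locally, the entropy inequality holds, and the energy flux is integrable up to the origin. The second theorem treats all isentropic data of finite energy: there is a unique solution up to a certain time, and it has a global continuation that conserves energy locally after that time. The proofs use convex integration within the symmetric class. The solutions have finite energy and are not shown to be bounded.
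\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the full Euler equations of a polytropic gas in the unit ball $B\subset\R^N$, $N\ge2$:
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho\vec u)=0,\\
&(\rho\vec u)_t+\nabla\cdot(\rho\vec u\otimes\vec u)+\nabla p=0,\\
&\mathcal E_t+\nabla\cdot\big((\mathcal E+p)\vec u\big)=0,\qquad \mathcal E=\tfrac12\rho|\vec u|^2+\tfrac p{\gamma-1}.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\vec u$ and the pressure $p$, and the wall $\partial B$ is impermeable. Up to a positive factor, the specific entropy is $s=\log(p/\rho^\gamma)$.

We look for solutions of the form
\[
(\rho,\vec u,p)(\vec x,t)=\Big(\rho(x,t),\,u(x,t)\frac{\vec x}x,\,p(x,t)\Big),\qquad x=|\vec x|.
\]
With $\nu=\frac1{\gamma-1}-\frac12$, put
\begin{equation}\label{weighted}
\begin{gathered}
\vr=x^{N-1}\rho,\qquad m=\vr u,\qquad P=x^{N-1}p,\\
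\Pi=\frac{m^2}\vr+P,\qquad E=\frac12\Pi+\nu P,\qquad F=(E+P)u.
\end{gathered}
\end{equation}
Then $E=x^{N-1}\mathcal E$, and \eqref{euler} becomes
\begin{equation}\label{linear}
\vr_t+m_x=0,\qquad m_t+\Pi_x=\frac{N-1}xP,\qquad E_t+F_x=0,\qquad 0<x<1.
\end{equation}
This system describes blast waves and implosions. Strong shocks are the main feature of both, so the isentropic approximation is not adequate for them.

For isentropic gas in one dimension, compensated compactness gives global solutions for arbitrary bounded data; see DiPerna \cite{DiPerna} and Lions et al.\ \cite{LPS,LPT}. Bounded spherically symmetric solutions outside a ball were obtained by Chen and Glimm \cite{ChenGlimm} and Tsuge \cite{Tsuge}, and Chen \cite{Chen97} included the origin for outgoing flows. Huang, Li and Yuan \cite{HLY}, whose paper is our starting point, enlarged both classes of data and proved bounds independent of time. Incoming waves can become infinite at the origin \cite{Guderley,MRRS}, so general data call for solutions of finite energy. These were constructed by LeFloch and Westdickenberg \cite{LW}, Chen and Perepelitsa \cite{CP}, Schrecker \cite{Schrecker} and Chen and Wang \cite{CW}.

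All of these results depend on the large family of entropies of the isentropic system, which \eqref{euler} does not have. In one dimension, the classical theorems for the full system require the total variation of the data to be small \cite{Glimm}, or its product with $\gamma-1$ to be small \cite{Liu,Temple}. Compensated compactness has been applied when the energy equation is replaced by an equation for the entropy \cite{Lu}. At the origin one knows special solutions and their perturbations, such as Guderley's converging shock \cite{Guderley,Cialdea}. Existence for general data is listed as an open problem in the survey \cite{Feireisl}. We know of no earlier global existence theorem for spherically symmetric solutions of \eqref{euler} with general large data.

Convex integration yields many solutions in several dimensions \cite{DS,Chiodaroli,FKKM,BM}, but it uses oscillations in all directions and does not preserve spherical symmetry. In one space variable, the corresponding differential inclusion was posed by Kirchheim, M\"uller and \v Sver\'ak \cite{KMS}. Solutions of one-dimensional systems were constructed by Chen, Vasseur and Yu \cite{CVY} and, with an entropy, by Krupa \cite{Krupa}. The closest work to ours is \cite{psystem}, which finds bounded solutions of the $p$-system with energy equality near a constant state. Here the initial data are prescribed and large, and the equations are singular at the origin.

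We use the following notion of solution. A subscript $0$ marks the initial data.

\begin{Definition}\label{def}
Measurable functions $(\rho,u,p)$ on $(0,1)\times(0,\infty)$, with $\rho,p>0$ a.e.\ and $s$ bounded, form a global entropy solution if the quantities \eqref{weighted} have the following properties.

(i) $\vr,E\in L^\infty(0,\infty;L^1(0,1))$, and $F\in L^1((0,1)\times(t_1,t_2))$ for $0<t_1<t_2<\infty$.

(ii) For every $\Phi\in C^1_c([0,1]\times(0,\infty))$,
\begin{equation}\label{weak1}
\iint(\vr\Phi_t+m\Phi_x)\,dxdt=0,\qquad\iint(E\Phi_t+F\Phi_x)\,dxdt=0.
\end{equation}
If moreover $\Phi$ vanishes at $x=0$ and $x=1$, then
\begin{equation}\label{weak2}
\iint\Big(m\Phi_t+\Pi\Phi_x+\frac{N-1}xP\Phi\Big)dxdt=0.
\end{equation}

(iii) For every nonnegative $\Phi\in C^1_c([0,1]\times(0,\infty))$ and every smooth nondecreasing $f$,
\[
\iint f(s)(\vr\Phi_t+m\Phi_x)\,dxdt\le0.
\]

(iv) $(\vr,m,E,\vr s)(t)$ tends to $(\vr_0,m_0,E_0,\vr_0s_0)$ in $L^1(0,1)$ as $t\to0$ outside a null set.
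\end{Definition}

Averaging test functions over spheres shows that (ii) and (iii) are the weak form of \eqref{euler} and of the entropy inequality in the whole ball, origin included, together with the wall condition.

Our assumptions on the data are the following.

\smallskip
\noindent\textbf{(H1)} There are points $0<r_1<\dots<r_J<1$ such that $\rho_0,u_0,p_0$ are smooth, up to the endpoints, on each of the intervals into which these points divide $[0,1]$. The functions $\rho_0,p_0$ have positive lower bounds, $(\rho_0,u_0\vec x/x,p_0)$ is smooth near $\vec x=0$, and near the wall the gas is in a constant state at rest.

\smallskip
\noindent\textbf{(H2)} For each $i$, the classical solution \cite{Smoller} of the planar Riemann problem with the states at $r_i-$ and $r_i+$ has no vacuum. For at least one $i$ it contains a shock.

\begin{theorem}[Data with a shock]\label{thm1}
Let $N\ge2$ and $1<\gamma\le1+\frac2N$. For all initial data satisfying {\rm(H1)} and {\rm(H2)} there is a global entropy solution in the sense of Definition \ref{def}. Its total mass and total energy are constant.
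\end{theorem}

\begin{remark}
There is no condition on the amplitude, the total variation, the entropy variation or the sign of the velocity. Spherical shock tubes and converging shocks of any strength are included. The shock in (H2) may also be arbitrarily weak. For $N=3$ the range of $\gamma$ contains $\frac75$ and $\frac53$.
\end{remark}

\begin{remark}
We do not prove that the solutions are bounded, or that $F$ is integrable up to $t=0$. They are not the continuation of the piecewise smooth local solution, because energy that the shock would turn into heat is kept in oscillations. We do not claim that they are vanishing viscosity limits. The whole space, and shock-free data with nonconstant entropy, are not covered.
\end{remark}

For isentropic data we need neither smoothness nor a shock, and vacuum is allowed.

\begin{theorem}[Isentropic data of finite energy]\label{thm2}
Let $N\ge2$ and $1<\gamma\le1+\frac2N$. Let the initial data have positive mass and finite energy, with $p_0=k\rho_0^\gamma$ for a constant $k>0$. Then there are $t_*\in[0,\infty]$ and a global spherically symmetric weak solution of the mass and momentum equations, with $p=k\rho^\gamma$ and with total energy equal to the initial one for a.e.\ $t$, such that:

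{\rm(a)} on $(0,t_*)$ it is the only spherically symmetric weak solution of these two equations with the same initial density and momentum, with $p\ge k\rho^\gamma$ and with energy at most the initial one;

{\rm(b)} on $(t_*,\infty)$ it satisfies {\rm(i)--(iii)} of Definition \ref{def}.

\noindent If $t_*=0$, it is a global entropy solution.
\end{theorem}

\begin{remark}
For $t\le t_*$ the theorem asserts the conservation of total energy only.
\end{remark}

The proof rests on the following observation. Radial oscillations produce a radial Reynolds stress, and a radial stress $c(t)x^{1-N}$ is divergence free. It can therefore store energy and absorb errors without accelerating the gas. A free function of time is used in a similar way in \cite{DS,Chiodaroli}.

We first show that a shock makes some energy available for this purpose at once. The resulting relaxed flow, a radial form of the dissipative solutions of \cite{BFH}, is continued for all time by von Neumann's chain of particles \cite{vN}. We then replace it by a smooth subsolution. Near the origin the density of this subsolution is chosen large enough to carry the singular stress with an integrable energy flux, and small enough to keep $P/x$ integrable. Finally, the defects are removed by an iteration in the style of \cite{MS}. Its main step replaces an arbitrary heat flux by thin, dense and fast shells. As with the staircase laminates of \cite{Faraco}, the amplitudes are unbounded while the sum converges in $L^1$.

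Section 2 introduces relaxed flows and subsolutions. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 3 and 4. The Appendix treats the chain of particles.

\section{Preliminaries and Formulations}

Put
\[
\beta=(N-1)(\gamma-1),\qquad b=\frac{\gamma-1}\gamma,\qquad a=Nb.
\]
The assumption on $\gamma$ is used through the two inequalities
\begin{equation}\label{range}
\nu\ge\frac{N-1}2,\qquad a<2.
\end{equation}
Multiplying $\rho$ and $p$ by one constant, we may assume $\int_0^1\vr_0\,dx=1$. Let $H_0=\int_0^1E_0\,dx$. We describe the gas by its enclosed mass $y(x,t)$, so that
\begin{equation}\label{label}
\vr=y_x\ge0,\qquad m=-y_t,\qquad y(0,t)=0,\qquad y(1,t)=1.
\end{equation}
An \emph{entropy function} is a continuous function $k(y,t)$ lying between two positive constants. The relation $p=k(y,t)\rho^\gamma$ reads $P=\wp$, where
\[
\wp=k(y,t)\,x^{-\beta}\vr^\gamma.
\]
Where $\vr=0$, we set $m^2/\vr=0$ if $m=0$ and $m^2/\vr=\infty$ otherwise.

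\begin{Definition}\label{relaxed}
A relaxed flow for $k$ on a time interval consists of a continuous function $y$ satisfying \eqref{label}, with $\vr$ and $m$ integrable in $x$, and of nonnegative measures $\Pi(t),P(t)$ on $(0,1)$, weakly measurable in $t$, such that
\begin{equation}\label{rel}
y_{tt}=\Pi_x-\frac{N-1}xP\ \text{ in }\mathcal D',\qquad P\ge\wp,\qquad\Pi\ge P+\frac{m^2}\vr,
\end{equation}
and such that the energy $H(t)=\int_{(0,1)}(\frac12\Pi+\nu P)$ is essentially bounded.
\end{Definition}

For a relaxed flow, $\vr(t)$ is bounded in $L^\gamma$ and $m(t)$ in $L^{2\gamma/(\gamma+1)}$. By \eqref{label} and \eqref{rel}, both are weakly continuous in $t$ up to the finite ends of the interval. Thus $y$ and $\int_0^xm\,dx'$ are jointly continuous there. Two relaxed flows on adjacent intervals can be joined if their values of $(y,m)$ agree at the common endpoint. H\"older's inequality gives
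\begin{equation}\label{holder}
y(x,t)\le Cx^a.
\end{equation}
By weak lower semicontinuity, at every time at which $k$ is defined,
\begin{equation}\label{lsc}
e(t):=\int_0^1\Big(\frac{m^2}{2\vr}+\frac\wp{\gamma-1}\Big)dx\le\operatorname*{ess\,lim\,inf}_{t'\to t}H(t').
\end{equation}

The first lemma removes small errors and turns excess pressure into radial stress.

\begin{lemma}\label{correct}
Let $y$ be as in Definition \ref{relaxed}, and let the functions $\Pi,P,G$, integrable in $x$, satisfy
\[
y_{tt}=\Pi_x-\frac{N-1}xP+G_x,\quad|G|\le\eps(t),\quad P\ge\wp,\quad\Pi\ge P+\frac{m^2}\vr-\eps(t).
\]
Put $T=(N-1)\int_x^1(P-\wp)\frac{dx'}{x'}$. Then $(y,\Pi+G+2\eps+T,\wp)$ satisfies \eqref{rel}, and its energy is at most $\int_0^1(\frac12\Pi+\nu P)\,dx+\frac32\eps$.
\end{lemma}

\begin{proof}
We have $T\ge0$ and $T_x=-\frac{N-1}x(P-\wp)$, which gives \eqref{rel}. Also $\int_0^1T=(N-1)\int_0^1(P-\wp)$. So adding $T$ to $\Pi$ and replacing $P$ by $\wp$ changes the energy by $(\frac{N-1}2-\nu)\int_0^1(P-\wp)$, which is nonpositive by \eqref{range}.
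\end{proof}

\begin{lemma}\label{chain}
Let $k$ be independent of $t$, and let $(y,m)$ be given at a time $t_0$ with $e(t_0)<\infty$. Then there is a relaxed flow on $[t_0,\infty)$ with these initial values and with $H\le e(t_0)$.
\end{lemma}

We prove Lemma \ref{chain} in the Appendix.

\medskip
We next regard \eqref{linear}, with $E=\frac12\Pi+\nu P$, as a linear system for five independent unknowns. A \emph{state} is a vector $Z=(\vr,m,\Pi,P,F)$ with $\vr>0$. Given a number $K>0$, which will be the local value of $kx^{-\beta}$, define
\[
v=\frac1\vr,\quad u=\frac m\vr,\quad\Sigma=\Pi-\frac{m^2}\vr,\quad q=F-(E+\Sigma)u,\quad z=\Big(v,\frac{vP}K,\frac\Sigma K\Big).
\]
The relations \eqref{weighted} hold with $P=K\vr^\gamma$ exactly when the heat flux $q$ vanishes and $z$ lies on the curve $\bc(v)=(v,v^{1-\gamma},v^{-\gamma})$. Let
\[
\cO=\{z\in(0,\infty)^3:\ z_1^{1-\gamma}<z_2<z_3^b\},\qquad\U=\{(Z,K):\ z\in\cO\}.
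\]
Both sets are open and $\cO$ is convex. With $\wp=K\vr^\gamma$, the condition $z\in\cO$ means that $\Sigma>0$ and
\begin{equation}\label{wedge}
\wp<P<\wp^{1/\gamma}\Sigma^b.
\end{equation}
It places no restriction on $F$.

\begin{lemma}\label{chord}
Every $z\in\cO$ has a unique representation $z=\alpha_0\bc(v_0)+\alpha_1\bc(v_1)$ with $0<v_1<v_0$, $\alpha_0,\alpha_1>0$ and $\alpha_0+\alpha_1=1$. The parameters depend continuously on $z$.
\end{lemma}

\begin{proof}
Every such combination lies in $\cO$, by the strict convexity of $v^{1-\gamma}$ and the strict concavity of $z_3^b$.

Let $z=(v,z_2,z_3)\in\cO$, so that $z_3>v^{-\gamma}$. For $v_0>v$, the line through $(v_0,v_0^{-\gamma})$ and $(v,z_3)$ meets the graph of $v\mapsto v^{-\gamma}$ at one further point, with abscissa $v_1<v$. Put $\alpha_1=(v_0-v)/(v_0-v_1)$. The first and third components of the representation then hold. It remains to match $z_2$ with $\alpha_0v_0^{1-\gamma}+\alpha_1v_1^{1-\gamma}$.

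As $v_0\downarrow v$, we have $v_1\to0$, $\alpha_1\to0$ and $\alpha_1v_1^{1-\gamma}\le z_3v_1\to0$, so this expression tends to $v^{1-\gamma}$. As $v_0\to\infty$, we have $v_1\to z_3^{-1/\gamma}$ and $\alpha_1\to1$, so it tends to $z_3^b$. It therefore takes the value $z_2$.

By Descartes' rule, a nontrivial combination of $1,v,v^{1-\gamma},v^{-\gamma}$ has at most three positive zeros. Hence a signed measure on at most four points that annihilates these functions is zero. This gives uniqueness. Continuity follows from invariance of domain.
\end{proof}

A \emph{wave line} is a line in state space with a direction of the form
\begin{equation}\label{cone}
W=\Big(\bar\vr,\ \sigma\bar\vr,\ \sigma^2\bar\vr,\ \bar P,\ \sigma\big(\tfrac12\sigma^2\bar\vr+\nu\bar P\big)\Big),\qquad\bar\vr\ne0,\quad\sigma,\bar P\in\R.
\end{equation}
Along it the three quantities
\begin{equation}\label{invariants}
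j=m-\sigma\vr,\qquad\Sigma+j^2v=\Pi-2\sigma m+\sigma^2\vr,\qquad F-\sigma E
\end{equation}
are constant, and $vP$ is an affine function of $v$. So $z$ moves monotonically along a straight line. In particular, for fixed $K$, a segment of a wave line lies in $\U$ if its endpoints do.

Conversely, let $Z$ be a state and let $z'\in(0,\infty)^3$ satisfy $(z_1'-z_1)(z_3'-z_3)<0$. Choose either root $j$ of $j^2=-K(z_3'-z_3)/(z_1'-z_1)$ and put $\sigma=u-jv$. This determines a wave line through $Z$ and a state $Z'$ on it with $z(Z')=z'$.

For $(Z,K)\in\U$, apply this with $j>0$ to the chord of Lemma \ref{chord}. We obtain states $Z_0,Z_1$ over $\bc(v_0),\bc(v_1)$, on one wave line, with
\[
Z=\theta_0Z_0+\theta_1Z_1,\qquad\theta_i=\alpha_iv_i/v.
\]
Define
\begin{gather*}
D(Z,Z')=|Z-Z'|+\min\{1,|\log(\vr'/\vr)|\},\\
\A(Z,K)=\sum_{i=0}^1\theta_i\big(D(Z,Z_i)+|q(Z_i)-q(Z)|\big).
\end{gather*}
The function $\A$ is continuous on $\U$ and does not depend on $F$. We shall need the following bound near the origin, where $\vr$ is small.

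\begin{lemma}\label{cost}
Let $(Z,K)\in\U$ and $\wp=K\vr^\gamma$. Suppose that $\vr,|u|,\Sigma\le C_1$, that $\Sigma\ge2^\gamma\wp$, and that
\[
\wp+C_1^{-1}\wp^{1/\gamma}\Sigma^b\le P\le\tfrac14\wp^{1/\gamma}\Sigma^b.
\]
Then $\A\le C\vr^{-1/2}$, where $C$ depends only on $C_1$ and $\gamma$.
\end{lemma}

\begin{proof}
Write $P_i=Kv_i^{-\gamma}$ for the pressures of $Z_0,Z_1$. Then $\Sigma=\alpha_0P_0+\alpha_1P_1$ and $P_0<\wp$, so $\frac12\Sigma\le\alpha_1P_1\le\Sigma$. The second component of the chord representation reads
\[
P=\alpha_0\frac{v_0P_0}v+\wp^{1/\gamma}\alpha_1^{1/\gamma}(\alpha_1P_1)^b,
\]
and its first term lies between $0$ and $\wp$. Hence $C_1^{-1}\le\alpha_1^{1/\gamma}\le\frac12$, and so $v_0\le v/\alpha_0\le2v$. Also $P_1\ge\Sigma\ge2^\gamma\wp$ gives $v_1\le v/2$. Therefore
\[
j^2=\frac{P_1-P_0}{v_0-v_1}\le\frac{2\Sigma}{\alpha_1v}\le\frac Cv.
\]
Thus $\sigma=u-jv$ and $u_i=\sigma+jv_i$ are bounded by $C\sqrt v$.

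The numbers $\vr_i,\Pi_i,P_i,E_i$ are positive, and their means with weights $\theta_i$ are $\vr,\Pi,P,E$, which are bounded. Moreover $|m_i|\le\vr_i+\Pi_i$. Finally, \eqref{invariants} gives
\[
F_i-F=\sigma(E_i-E),\qquad q(Z_i)-q(Z)=\sigma(E_i-E)-(E_i+P_i)u_i+(E+\Sigma)u.
\]
The bound follows.
\end{proof}

\begin{Definition}\label{sub}
A subsolution for $k$ on $(t_*,\infty)$ is a pair $(y,Z)$, continuous on $[0,1]\times(t_*,\infty)$, which satisfies \eqref{label}, \eqref{weak1} and \eqref{weak2} on this time interval and has $\int_0^1E\,dx=H_0$. We also require that $(Z,K)\in\U$ for $x>0$, where $K=k(y,t)x^{-\beta}$, and that
\[
\A+|q|\in L^1\big((0,1)\times(t_1,t_2)\big)\qquad\text{for }t_*<t_1<t_2<\infty.
\]
\end{Definition}

\section{Proof of Theorem 1.1}

\subsection{Energy released by a shock}

Let $y_0=\int_0^x\vr_0\,dx'$ and define $k_0$ by $k_0(y_0(x))=p_0(x)/\rho_0(x)^\gamma$. This function can jump only at the labels $Y_i=y_0(r_i)$. It is H\"older continuous with exponent $1/N$ near $y=0$, and piecewise Lipschitz elsewhere. We extend it by constants outside $[0,1]$.

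\begin{proposition}\label{layer}
Under {\rm(H1)} and {\rm(H2)} there are smooth entropy functions $k<k^+$ on $[0,1]\times(0,\infty)$ and a relaxed flow for $k^+$ on $(0,\infty)$, starting from $(y_0,m_0)$, such that
\[
H(t)\le H_0-c\min\{t,1\}
\]
for some $c>0$. Moreover $k_t\ge0$, and $k(y,t)\to k_0(Y)$ as $(y,t)\to(Y,0)$ whenever $k_0$ is continuous at $Y$.
\end{proposition}

\begin{proof}
In Steps 1--3 the time $t$ is small. We write $\wp_0=k_0(y)x^{-\beta}\vr^\gamma$.

\emph{Step 1. An approximate solution.} Extend each piece of the data to smooth radial data on $\R^N$ with positive density and pressure, constant outside a compact set. Each extension has a smooth radial solution for a short time \cite{Majda}. Take $L$ larger than the absolute values of all wave speeds and velocities in the Riemann solutions of (H2).

Outside the cones $|x-r_i|<Lt$, let $(y^c,\Pi^c,P^c)$ be given by the smooth solution of the corresponding piece, with $y^c=y_0$ at $t=0$. There $P^c=\wp_0$, since the entropy is constant on particle paths. Also $y^c(0,t)=0$ and $y^c(1,t)=1$.

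Near $r_i$, let $(y^R,\Pi^R,P^R)$ be given by the Riemann solution, with the weight $x^{N-1}$ frozen at $r_i$ and with $y^R(r_i,0)=Y_i$. Then $y^R_{tt}=\Pi^R_x$. Let $\zeta$ be a smooth cutoff in the variable $(x-r_i)/t$, equal to $1$ on $[-L,L]$ and supported in $[-2L,2L]$. Set
\[
(y,\Pi,P)=\zeta\,(y^R,\Pi^R,P^R)+(1-\zeta)(y^c,\Pi^c,P^c).
\]
Let $V_i=\{|x-r_i|\le2Lt\}$ and $V=\bigcup V_i$.

For $Lt\le|x-r_i|\le2Lt$, the function $y^R$ is the first-order Taylor polynomial of $y^c$ at $(r_i\pm,0)$, and $\Pi^R,P^R$ are the values of $\Pi^c,P^c$ at that point. Since derivatives of $\zeta$ of order $n$ are $O(t^{-n})$, the error
\begin{equation}\label{g}
g=y_{tt}-\Pi_x+\frac{N-1}xP
\end{equation}
is a bounded function supported in $V$. In a Riemann solution the entropy of a particle does not decrease. Hence
\begin{equation}\label{errors}
\Big|\Pi-P-\frac{m^2}\vr\Big|\le Ct\,1_V,\qquad P-\wp_0\ge-Ct\,1_V,\qquad P=\wp_0\ \text{ outside }V.
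\end{equation}
The entropy increases strictly across the shock of (H2). So $P-\wp_0\ge c$ on an interval of length $ct$ behind that shock.

The smooth solutions and the Riemann solutions conserve energy. Their energy densities and fluxes differ by $O(t)$ in the transition zones, which have width $O(t)$. Therefore
\[
\int_0^1\big(\tfrac12\Pi+\nu P\big)dx=H_0+O(t^2).
\]

\emph{Step 2. Release of energy.} Let $T=(N-1)\int_x^1(P-\wp_0)\frac{dx'}{x'}$. By Step 1 there is $c_1>0$ such that
\[
T\ge-Ct^2\ \text{ on }(0,1),\qquad T\ge c_1t\ \text{ on }(0,r_1/2).
\]
Replacing $(\Pi,P)$ by $(\Pi+T,\wp_0)$ preserves \eqref{g}. It changes the energy by $(\frac{N-1}2-\nu)\int(P-\wp_0)\le Ct^2$.

Put $G_i=\int_0^xg1_{V_i}\,dx'$, so that $|G_i|\le Ct$. Fix a nonzero $\chi\in C_c^\infty(0,r_1/2)$ with $0\le\chi\le1$. Let $\chi_i(x)$ be cutoffs equal to $1$ near $r_i$ and supported within distance $\eps$ of $r_i$. Define
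\[
Q=\sum_i\chi_i\,(G_i+C_0t)-c_1t\chi,\qquad\hat\Pi=\Pi+T+Q.
\]
Choose $C_0$ large, independently of $\eps$, and then $\eps$ small. By \eqref{errors} there is $c_2>0$ such that
\begin{equation}\label{gain}
\hat\Pi\ge\wp_0+\frac{m^2}\vr-Ct^2,\qquad\int_0^1\big(\tfrac12\hat\Pi+\nu\wp_0\big)dx\le H_0-2c_2t+Ct^2.
\end{equation}

We have $Q_x=g+h$, where $h=\sum_i\chi_i'(G_i+C_0t)-c_1t\chi'$. On the support of $\chi_i'$ the function $G_i$ is locally constant in $x$. So $h$ and $h_x$ are $O(t)$, and they are supported in a fixed compact set avoiding $0$, $1$ and the $r_i$. With $w=\int_0^t(t-t')h\,dt'$ we get
\begin{equation}\label{exact}
(y+w)_{tt}=\hat\Pi_x-\frac{N-1}x\wp_0,\qquad|w|+|w_x|+|w_t|\le Ct^2.
\end{equation}

\emph{Step 3. A smooth entropy function.} Let $\omega\in C_c^\infty(0,\frac12)$ be a probability density. For $\eta>0$ put
\[
k_\eta(y)=\iint\Big(\sup_{[y-\xi\eta,\,y+\xi'\eta]}k_0\Big)\omega(\xi)\omega(\xi')\,d\xi d\xi'.
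\]
This function is nondecreasing in $\eta$. Taking the endpoints of the interval as variables of integration shows that it is smooth in $(y,\eta)$.

Choose $\psi\in C_c^\infty(0,1)$ equal to $-1$ near each $Y_i$ at which $k_0$ jumps up, and equal to $1$ near each $Y_i$ at which it jumps down. Set
\[
\eta=t^{2N},\qquad\hat y=y+w+\eta\,\psi(y).
\]
We claim that $k_\eta(\hat y)\le k_0(y)+Ct^2$. Near an upward jump we have $w=0$, and all the intervals in the definition of $k_\eta(\hat y)$ lie to the left of $y$, within distance $2\eta$. The jump then has the favourable sign. Downward jumps are symmetric. Elsewhere the claim follows from the regularity of $k_0$, since $\eta^{1/N}=t^2$ and $k_0$ is Lipschitz near the labels where $w\ne0$.

The function $y$ is Lipschitz, and \eqref{g} gives
\[
\psi(y)_{tt}=\big(\psi'(y)\Pi\big)_x+\psi''(y)(m^2-\vr\Pi)+\psi'(y)\Big(g-\frac{N-1}xP\Big).
\]
Hence $(\eta\psi(y))_{tt}$ is the $x$-derivative of a function of size $O(t^2)$. Passing from $y$ to $\hat y$ changes $\vr$ and $m$ by $O(t^2)$, and only on a set where $\vr$ and $x$ have positive lower bounds. Since $\vr\le Cx^{N-1}$, it follows that
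\[
(1+t^2)\,k_\eta(\hat y)\,x^{-\beta}\hat y_x^{\,\gamma}\le\hat P:=\wp_0+Ct^2x^{N-1}.
\]
Note that $\frac{N-1}x(\hat P-\wp_0)=(Ct^2x^{N-1})_x$. By \eqref{gain} and \eqref{exact}, Lemma \ref{correct} applies to $(\hat y,\hat\Pi,\hat P)$ with error $Ct^2$. For some $t_0>0$ we obtain a relaxed flow on $(0,t_0]$ for the entropy function $(1+t^2)k_{t^{2N}}$, with $H\le H_0-c_2t$. It starts from $(y_0,m_0)$.

\emph{Step 4. Continuation.} Let $\varsigma(t)$ be smooth and nondecreasing, constant for $t\ge t_0$, with $0<\varsigma(t)\le t$. Put $k=k_{\varsigma^{2N}}$ and $k^+=(1+\varsigma^2)k$. The flow of Step 3 is also a relaxed flow for $k^+$. By \eqref{lsc} we have $e(t_0)\le H_0-c_2t_0$, and Lemma \ref{chain} continues the flow to all times.
\end{proof}

\subsection{A subsolution including the origin}

\begin{proposition}\label{smooth}
Let $k,k^+$ be smooth entropy functions for $t>t_*$, such that either $k<k^+$ or both are the same constant. Let $(y,\Pi,P)$ be a relaxed flow for $k^+$ on $(t_*,\infty)$ with $H\le H_0-d(t)$, where $d$ is positive and nondecreasing. Then there is a subsolution $(\tilde y,\tilde Z)$ for $k$ such that
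\begin{equation}\label{close}
|\tilde y-y|+\Big|\int_0^x(\tilde m-m)\,dx'\Big|\le t-t_*.
\end{equation}
\end{proposition}

\begin{proof}
Let $\{\chi_n\}\subset C_c^\infty(t_*,\infty)$ be a locally finite partition of unity, and let $\phi\in C_c^\infty(-1,1)$ be a probability density.

\emph{Step 1. Smoothing in time.} Fix $n$ and let $t$ range over the support of $\chi_n$. Denote by a bar the mollification in time at a small scale $\tau_n$. Then
\[
\bar\Pi_x=\bar y_{tt}+\frac{N-1}x\bar P,
\]
and $\bar y_{tt}$ is bounded. So $\bar\Pi-\int_0^x\bar y_{tt}$ is a nondecreasing function of $x$. It is bounded below because $\bar\Pi\ge0$, and bounded near $x=1$ because $\bar P$ has finite mass. Hence $\bar P\le\bar\Pi$ are bounded functions, $\bar P/x\in L^1(0,1)$ and $\bar\Pi\in W^{1,1}(0,1)$.

The same argument with other nonnegative kernels shows that $P/x$ has finite mass on $(0,1)\times(t_1,t_2)$ for $t_*<t_1<t_2<\infty$. Therefore $\bar P/x$ and $\bar\Pi_x$ are continuous in $t$ with values in $L^1(0,1)$.

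\emph{Step 2. Smoothing in space.} Extend $\bar y$ and $\bar\Pi$ outside $[0,1]$ by their boundary values, and $\bar P$ by zero. For a small $\ell=\ell_n$ put $X=(x-2\ell-\ell\xi)/(1-4\ell)$ and
\[
(y_n,\Pi_n)=\int(\bar y,\bar\Pi)(X,t)\phi(\xi)\,d\xi,\qquad P_n=(1-4\ell)^{-\gamma-\beta}\int\bar P(X,t)\phi(\xi)\,d\xi.
\]
Then $y_n$ is smooth, equal to $0$ for $x\le\ell$ and equal to $1$ for $x\ge1-\ell$. Let $\vr_n,m_n$ be its density and momentum. We have
\begin{equation}\label{outward}
(1-4\ell)X\le x,
\end{equation}
so $y_n\le Cx^a$ by \eqref{holder}.

As $\ell\to0$, the functions $\partial_t^2y_n$, $\partial_x\Pi_n$ and $P_n/x$ converge to their barred counterparts in $L^1(0,1)$, uniformly in $t$. For the last of them, write $\bar P(X)/x=(\bar P(X)/X)(X/x)$ and use \eqref{outward} and Step 1. Thus
\begin{equation}\label{eqn}
\Big\|\partial_t^2y_n-\partial_x\Pi_n+\frac{N-1}xP_n\Big\|_{L^1(0,1)}=o(1).
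\end{equation}
Here $o(1)$ is a quantity that becomes uniformly small on the support of $\chi_n$ when first $\tau_n$ and then $\ell_n$ are chosen small. Jensen's inequality and \eqref{outward} give
\begin{equation}\label{jensen}
\Pi_n\ge P_n+\frac{m_n^2}{\vr_n}-o(1),\qquad P_n\ge\underline k_n\,x^{-\beta}\vr_n^\gamma,
\end{equation}
where $\underline k_n(x,t)$ is the least value of $k^+(y(x',t'),t')$ for $|x'-x|\le8\ell_n$ and $|t'-t|\le\tau_n$. By the continuity of $y$ and $\int_0^xm$,
\begin{equation}\label{weakclose}
y_n-y=o(1),\qquad\int_0^x(m_n-m)\,dx'=o(1).
\end{equation}

\emph{Step 3. Filling the core.} Let $y_*=x^{a+1}$ and $\vr_*=(a+1)x^a$, so that $x^{-\beta}\vr_*^\gamma=(a+1)^\gamma x^{\gamma-1}$. Let $\delta(t)=\sum\delta_n\chi_n^2$ with small constants $\delta_n>0$. Since $\delta'^2\le4\delta\sum\delta_n\chi_n'^2$, the function
\[
\Delta=\delta+|\delta'|+|\delta''|+\delta'^2/\delta
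\]
can be made smaller than any given positive continuous function of $t$. Define
\begin{gather*}
\tilde y=(1-\delta)\sum\chi_ny_n+\delta y_*,\qquad\Pi'=(1-\delta)\sum\chi_n\Pi_n,\\
P'=(1-\delta)\sum\chi_nP_n+\delta\,(\sup k)\,x^{-\beta}\vr_*^\gamma.
\end{gather*}
We choose $\delta$ first, then the $\tau_n$, then the $\ell_n$. From now on $\wp=k(\tilde y,t)x^{-\beta}\tilde\vr^\gamma$. We check the hypotheses of Lemma \ref{correct}.

Since $|\tilde y-y|\le\delta+o(1)$, the assumption on $k$ and $k^+$ allows us to arrange that $k(\tilde y,t)\le\underline k_n$ on the support of $\chi_n$. Then $P'\ge\wp$ by \eqref{jensen} and convexity.

Next, since $\sum\chi_n'=0$, we have $\tilde m=(1-\delta)\sum\chi_nm_n+\mu$ with
\[
\mu=\delta'\Big(\sum\chi_ny_n-y_*\Big)-(1-\delta)\sum\chi_n'(y_n-y).
\]
The functions $y,y_n,y_*$ are bounded by $Cx^a$, so $\mu^2/(\delta\vr_*)\le C\Delta+o(1)$. As $m^2/\vr$ is subadditive,
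\[
\frac{\tilde m^2}{\tilde\vr}\le(1-\delta)\sum\chi_n\frac{m_n^2}{\vr_n}+\frac{\mu^2}{\delta\vr_*}\le\Pi'-P'+C\Delta+o(1).
\]

Finally, $\tilde y_{tt}-(1-\delta)\sum\chi_n\partial_t^2y_n$ equals
\begin{multline*}
\delta''\Big(y_*-\sum\chi_ny_n\Big)+2\delta'\sum\big(\chi_nm_n-\chi_n'(y_n-y)\big)\\
+(1-\delta)\sum\big(\chi_n''(y_n-y)-2\chi_n'(m_n-m)\big).
\end{multline*}
We have $\|m_n\|_{L^1}\le C$, and $x^{\gamma-2}$ is integrable. By \eqref{eqn} and \eqref{weakclose}, it follows that $\tilde y_{tt}-\Pi'_x+\frac{N-1}xP'=G_x$ with $|G|\le C\Delta+o(1)$. None of these constants $C$ depends on $\delta$, $\tau_n$ or $\ell_n$.

The energy of $(\Pi_n,P_n)$ is at most $H_0-d(t-\tau_n)+o(1)$. For suitable parameters, \eqref{close} therefore holds, and Lemma \ref{correct} gives a function $\Pi^0$ such that $(\tilde y,\Pi^0,\wp)$ satisfies \eqref{rel} with energy at most $H_0-d_1(t)$. Here $d_1$ is positive and continuous.

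\emph{Step 4. Storing the spare energy.} Let $\eps(t)>0$ be smooth and small, and set
\begin{gather*}
\tilde P=\wp+\eps(t)x^b,\qquad\tilde\Pi=c(t)+\int_0^x\Big(\tilde y_{tt}+\frac{N-1}{x'}\tilde P\Big)dx',\\
\tilde E=\tfrac12\tilde\Pi+\nu\tilde P,\qquad\tilde F=-\int_0^x\tilde E_t\,dx',
\end{gather*}
where $c(t)$ is determined by $\int_0^1\tilde E\,dx=H_0$.

On a compact time interval we have $\tilde y=\delta(t)y_*$ for small $x$. There $\tilde u=O(x)$, $\tilde\vr$ is comparable to $x^a$, $\wp$ is comparable to $x^{\gamma-1}$, and $\wp_t=O(x^{\gamma-1})$. So all these functions are continuous up to $x=0$. They solve \eqref{linear}, and $\tilde m=\tilde F=0$ at $x=0$ and $x=1$. This gives \eqref{weak1} and \eqref{weak2}.

If $\eps$ were zero, $\tilde\Pi-\Pi^0$ would be a function of $t$ alone, and at least $2d_1$ by comparison of the energies. So for small $\eps$ we have $\tilde\Sigma\ge\wp+d_1$. On compact time intervals $\wp$ is bounded and $\wp^{1/\gamma}\ge cx^b$, because $\tilde\vr\ge\delta\vr_*$. We may thus choose $\eps(t)$ so that also
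\[
\eps(t)x^b\le\tfrac18\,\wp^{1/\gamma}\big(\tilde\Sigma^b-\wp^b\big).
\]
Then \eqref{wedge} holds for $x>0$. On a compact time interval $q$ is bounded, and Lemma \ref{cost} applies for small $x$. It gives $\A\le Cx^{-a/2}$, which is integrable by \eqref{range}.
\end{proof}

\subsection{Splitting of states}

Fix $K$. A \emph{splitting} of $Z$ is a representation $Z=\theta_0Z^0+\theta_1Z^1$ as a convex combination, where $[Z^0,Z^1]$ is a segment of a wave line contained in $\U$, or a single point. We write $\langle f\rangle=\theta_0f(Z^0)+\theta_1f(Z^1)$.

\begin{lemma}\label{split}
Let $(Z,K)\in\U$ and $\eps>0$. There is a splitting with
\begin{equation}\label{splitA}
\langle D(Z,\cdot)\rangle\le\A(Z)+\eps,\qquad\langle\A\rangle\le\eps,\qquad\langle|q|\rangle\le|q(Z)|+\A(Z)+\eps,
\end{equation}
and there is a splitting with
\begin{equation}\label{splitB}
\langle D(Z,\cdot)\rangle\le2|q(Z)|+\eps,\qquad\langle\A\rangle\le\A(Z)+\eps,\qquad\langle|q|\rangle\le\eps.
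\end{equation}
\end{lemma}

\begin{proof}
Let $Z_0,Z_1$ be the states in the definition of $\A(Z)$. By the uniqueness in Lemma \ref{chord}, every interior point of $[Z_0,Z_1]$ has the same two associated states. So $\A$ tends to $0$ at both ends of this segment. Taking interior points $Z^i$ close to $Z_i$ gives \eqref{splitA}.

For \eqref{splitB} we may assume $q=q(Z)\ne0$. For large $\Lambda$, let $Z_\Lambda$ be the state over $\bc(1/\Lambda)$ on the wave line through $Z$ with
\[
j^2=\frac{K\Lambda^\gamma-\Sigma}{v-1/\Lambda},\qquad jq<0.
\]
As $\Lambda\to\infty$, the speed $\sigma=u-jv$ has the sign of $q$ and $|\sigma|\to\infty$. Moreover $j=O(|\sigma|)$, $P_\Lambda=K\Lambda^\gamma=O(\sigma^2)$ and $E_\Lambda=O(\sigma^2\Lambda)$. By \eqref{cone},
\[
Z_\Lambda-Z=(\Lambda-\vr)\big(1,\sigma,\sigma^2,0,\tfrac12\sigma^3\big)+\big(0,0,0,O(\sigma^2),O(|\sigma|^3)\big).
\]
Since $u_\Lambda=\sigma+j/\Lambda$ and $F_\Lambda=F+\sigma(E_\Lambda-E)$, the leading terms of the heat flux cancel:
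\[
q(Z_\Lambda)=F-\sigma E-\frac j\Lambda E_\Lambda-P_\Lambda u_\Lambda=O(|\sigma|^3).
\]
Put $\vartheta=2q/(\sigma^3\Lambda)>0$.Then
\[
\vartheta\to0,\qquad\vartheta\,(Z_\Lambda-Z)\to(0,0,0,0,q),\qquad\vartheta\,q(Z_\Lambda)\to0.
\]

For fixed $\Lambda$ and small $\alpha>0$, let $Z^1$ be the state over $(1-\alpha)\bc(1/\Lambda)+\alpha\bc(2/\Lambda)$ on a wave line through $Z$, with the same sign of $j$. As $\alpha\to0$ we have $Z^1\to Z_\Lambda$. Also $\A(Z^1)\to0$, because the chord of $Z^1$ is fixed and one of its weights tends to zero. Set
\[
Z^0=Z-\vartheta(Z^1-Z),\qquad\theta_0=\frac1{1+\vartheta},\qquad\theta_1=\frac\vartheta{1+\vartheta}.
\]
Let first $\alpha\to0$ and then $\Lambda\to\infty$. Then $Z^0$ tends to $Z-(0,0,0,0,q)$. This state lies in $\U$, has zero heat flux, and has the same value of $\A$ as $Z$. So we eventually have a splitting, and
\[
\langle D(Z,\cdot)\rangle\to2|q|,\qquad\langle\A\rangle\to\A(Z),\qquad\langle|q|\rangle\to0.\qedhere
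\]
\end{proof}

\subsection{Convex integration}

\begin{proposition}\label{ci}
Let $(\tilde y,\tilde Z)$ be a subsolution for $k$ on $(t_*,\infty)$. There are a continuous function $y$ and a state field $Z$, integrable on $(0,1)\times(t_1,t_2)$ for $t_*<t_1<t_2<\infty$, which satisfy \eqref{label}, \eqref{weak1} and \eqref{weak2} for $t>t_*$, and such that a.e.
\begin{equation}\label{final}
\vr>0,\qquad P=k(y,t)x^{-\beta}\vr^\gamma,\qquad\Pi=P+\frac{m^2}\vr,\qquad F=(E+P)u.
\end{equation}
For a.e.\ $t$ we have $\int_0^1E\,dx=H_0$, and \eqref{close} holds between $(y,m)$ and $(\tilde y,\tilde m)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Localized waves.} Let $R$ be an open rectangle with compact closure in $(0,1]\times(t_*,\infty)$. For $\Xi,\Psi\in C_c^\infty(R)$, consider the perturbation
\begin{equation}\label{pert}
\begin{gathered}
\delta y=\Xi_{xx},\qquad\delta\vr=\Xi_{xxx},\qquad\delta m=-\Xi_{xxt},\\
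\delta\Pi=\Xi_{xtt}+(N-1)\Psi_x,\qquad\delta P=x\Psi_{xx},\qquad\delta F=-\mathcal R_t,
\end{gathered}
\end{equation}
where $\mathcal R=\frac12\Xi_{tt}+\frac{N-1}2\Psi+\nu(x\Psi_x-\Psi)$. One checks that $\delta E=\mathcal R_x$ and that \eqref{pert} solves \eqref{linear} exactly, geometric source included. It preserves \eqref{label} and the total energy.

Let $W$ be as in \eqref{cone}, let $\chi\in C_c^\infty(R)$, and let $h$ be smooth and $1$-periodic with mean zero. Take periodic $h_2,h_3$ with $h_2''=h_3'''=h$, and choose
\[
\Xi=\frac{\bar\vr\,\chi}{\lambda^3}\,h_3\big(\lambda(x-\sigma t)\big),\qquad\Psi=\frac{\bar P\,\chi}{x\lambda^2}\,h_2\big(\lambda(x-\sigma t)\big).
\]
As $\lambda\to\infty$ we have, uniformly,
\begin{equation}\label{wave}
\delta Z=\chi\,h\big(\lambda(x-\sigma t)\big)W+O(\lambda^{-1}),\qquad|\delta y|+\Big|\int_0^x\delta m\,dx'\Big|=O(\lambda^{-1}).
\end{equation}

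\emph{Step 2. Realization of a splitting.} Let $(y,Z)$ be continuous on $\overline R$ with $(Z,K)\in\U$, and let $\eps>0$. Fix one of \eqref{splitA} and \eqref{splitB}. We claim that there is a perturbation \eqref{pert}, with $|\delta y|+|\int_0^x\delta m|\le\eps$, such that the new pair takes values in $\U$ and the three inequalities hold after integration over $R$. Here $\langle f\rangle$ is replaced by the value of $f$ at the new state.

At each point of $\overline R$ take the splitting of Lemma \ref{split}, and let $W=Z^1-Z^0$. In a neighbourhood of the point, the translated segments $Z(x,t)+[-\theta_1,\theta_0]W$, paired with $K(x,t)$, stay in a compact subset of $\U$. By continuity they satisfy the same inequalities with $2\eps$ in place of $\eps$. Cut $R$ into finitely many rectangles, each lying in one such neighbourhood.

In each of them use Step 1. Take $0\le\chi\le1$, equal to $1$ outside a set of small measure. Take $h$ with values in $[-\theta_1,\theta_0]$, equal to $-\theta_1$ and $\theta_0$ on fractions of the period close to $\theta_0$ and $\theta_1$, respectively. By \eqref{wave}, for large $\lambda$ the new pair stays in a slightly larger compact subset of $\U$. Note that $K$ changes only by $o(1)$.

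The integrands are bounded on this compact set. So the region where $\chi\ne1$, or where $h$ takes an intermediate value, contributes as little as we wish. On the rest, the new state is close to one of the two endpoints, in proportions close to $\theta_0$ and $\theta_1$. This proves the claim with $C\eps$ in place of $\eps$, which suffices.

\emph{Step 3. Iteration.} Let $I(Z)=\iint_R(\A+|q|)$. Apply Step 2 with \eqref{splitA} and then with \eqref{splitB}. We obtain $Z'$ with
\[
\iint_RD(Z,Z')\le3I(Z)+\eps,\qquad I(Z')\le\eps,
\]
for any prescribed $\eps>0$. Starting from $\tilde Z$ and using a summable sequence of tolerances, we get $(y^n,Z^n)$ with
\begin{equation}\label{sum}
\sum_{n\ge0}\iint_RD(Z^n,Z^{n+1})\le3I(\tilde Z)+\eps_R,\qquad\sum_{n\ge1}I(Z^n)<\infty,
\end{equation}
where $\eps_R>0$ is at our disposal. We can also make the sum of the uniform norms of all the increments of $y$ and $\int_0^xm$ at most $\eps_R$.

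Thus $y^n\to y$ uniformly, and $Z^n\to Z$ in $L^1(R)$ and a.e. The logarithmic term in $D$ shows that $\log\vr^n$ converges a.e., so $\vr>0$ a.e. Moreover $\A(Z^n,K^n)+|q(Z^n)|\to0$ a.e. One of the two weights in the definition of $\A$ is at least $\frac12$, so $Z^n$ is within $2\A$ of a state lying over the curve $\bc$. In the limit $z$ lies on the curve and $q=0$. This is \eqref{final}.

\emph{Step 4. Passing to the origin.} Do this separately in each rectangle
\[
R=(2^{-i-1},2^{-i})\times(t_*+2^l,t_*+2^{l+1}),\qquad i\ge0,\quad l\in\mathbb Z,
\]
with $\eps_R=2^{l-i}$. For fixed $l$, the bounds \eqref{sum} are summable in $i$, because $\A+|q|$ is integrable up to $x=0$ for the subsolution. So the whole series of perturbations converges in $L^1((0,1)\times(t_1,t_2))$. Each term satisfies \eqref{weak1} and \eqref{weak2}, and the coefficient $\Phi/x$ in \eqref{weak2} is bounded. Hence the limit satisfies these identities as well. The remaining assertions follow from Steps 1 and 3.
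\end{proof}

\subsection{Entropy solution}\label{conclusion}

Apply Propositions \ref{layer}, \ref{smooth} and \ref{ci} with $t_*=0$. Define $(\rho,u,p)$ by \eqref{weighted}. Then (i) and (ii) of Definition \ref{def} hold, mass and energy are constant, and $s=\log k(y,t)$ is bounded.

For (iii), put $S(y,t)=\int_0^yf(\log k(y',t))\,dy'$. The function $y(x,t)$ belongs to $W^{1,1}$ on compact time intervals, so
\[
\partial_x[S(y,t)]=\vr f(s),\qquad\partial_t[S(y,t)]=-mf(s)+S_t(y,t).
\]
Cross-differentiation gives
\[
(\vr f(s))_t+(mf(s))_x=\vr f'(s)\frac{k_t}k(y,t)\ge0.
\]
There are no boundary terms, since $y$ is constant on $x=0$ and on $x=1$.

For (iv), let $t\to0$ outside a null set. By \eqref{close} and the energy bound, $y\to y_0$ uniformly, $\vr\rightharpoonup\vr_0$ and $m\rightharpoonup m_0$. Also $k(y,t)\to k_0(y_0)$ boundedly a.e. Hence $P^{1/\gamma}=k^{1/\gamma}x^{-\beta/\gamma}\vr$ tends weakly to $P_0^{1/\gamma}$ in $L^\gamma$.

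The kinetic and internal energies are both weakly lower semicontinuous, and their sum equals $H_0$. So each converges to its initial value. By uniform convexity $P^{1/\gamma}$, and hence $\vr$, converge strongly in $L^\gamma$. Any weak $L^2$ limit $w$ of $m/\sqrt\vr$ satisfies
\[
w\sqrt{\vr_0}=m_0,\qquad\|w\|_{L^2}^2\le\int_0^1\frac{m_0^2}{\vr_0}\,dx.
\]
So $m/\sqrt\vr\to m_0/\sqrt{\vr_0}$ strongly in $L^2$. This gives (iv) and completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem 1.2}

\subsection{The interval of uniqueness}

Let $\mathcal S$ be the set of relaxed flows for the constant $k$ on $[0,\infty)$ which start from $(y_0,m_0)$ and satisfy $H\le H_0$. It is nonempty by Lemma \ref{chain}. Since $k$ is constant, $\mathcal S$ is closed under countable convex combinations. Put
\[
t_*=\inf\{t\ge0:\ e(t)<H_0\text{ for some flow in }\mathcal S\},
\]
with $t_*=\infty$ if there is no such time.

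For $t<t_*$, every flow in $\mathcal S$ has $e(t)=H_0$. As $e\le H\le H_0$, both inequalities in \eqref{rel} are then equalities for a.e.\ $t<t_*$. So the flow solves the mass and momentum equations with $p=k\rho^\gamma$ and has energy $H_0$. The identity \eqref{weak2} extends from compactly supported test functions to all those vanishing at $x=0,1$, because $\Pi$ and $P$ are integrable.

The average of two flows in $\mathcal S$ also has $e(t)=H_0$ for $t<t_*$. By the strict convexity of $\vr^\gamma$, and then of $m^2/\vr$ in $m$, the two flows coincide on $(0,t_*)$. Any weak solution as in (a) is a relaxed flow, and Lemma \ref{chain} extends it to an element of $\mathcal S$. This proves (a).

\subsection{Entropy solution after $t_*$}

Suppose $t_*<\infty$. Choose times $t_n\ge t_*$ with $t_n\to t_*$, and flows in $\mathcal S$ with $e(t_n)=H_0-d_n$, $d_n>0$. Restart the $n$-th flow at $t_n$ by Lemma \ref{chain}, so that its energy is at most $H_0-d_n$ afterwards. The convex combination of these flows with weights $2^{-n}$, $n\ge1$, belongs to $\mathcal S$ and satisfies
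\[
H(t)\le H_0-d(t),\qquad d(t)=\sum_{t_n<t}2^{-n}d_n>0\quad\text{for }t>t_*.
\]
Propositions \ref{smooth} and \ref{ci} give a solution on $(t_*,\infty)$ with energy $H_0$. It satisfies (i)--(iii) of Definition \ref{def}, as in Subsection \ref{conclusion}.

By \eqref{close}, its density and momentum tend weakly, as $t\downarrow t_*$, to those of the relaxed flow at $t_*$. Since $\Pi$ and $P$ are bounded in $L^1(0,1)$ by the energy, the mass and momentum equations hold across $t_*$. The initial data are attained by the argument of Subsection \ref{conclusion}, which also applies when $\vr_0$ vanishes somewhere. This proves Theorem \ref{thm2}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{chain}]
Let $\Gamma(y)=\int_0^yk^{1/\gamma}\,dy'$, so that $\wp=x^{-\beta}(\partial_x\Gamma(y))^\gamma$. Choose $0=x_0<x_1<\dots<x_n=1$ with $y(x_i,t_0)=i/n$, and put
\[
g_i=\Gamma\Big(\frac in\Big)-\Gamma\Big(\frac{i-1}n\Big),\qquad V_i=\frac{x_i^N-x_{i-1}^N}N,\qquad p_i=\Big(\frac{g_i}{V_i}\Big)^\gamma.
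\]
Keep $x_0$ and $x_n$ fixed, and let the other points move according to
\[
\frac1n\ddot x_i=x_i^{N-1}(p_i-p_{i+1}),\qquad\dot x_i(t_0)=n\int_{x_{i-1}}^{x_i}m(x,t_0)\,dx.
\]
The energy
\[
\sum_i\frac{\dot x_i^2}{2n}+\sum_i\frac{p_iV_i}{\gamma-1}
\]
is conserved, and by Jensen's inequality it is at most $e(t_0)$. So the $V_i$ stay away from zero and the motion exists for all time.

Define
\begin{gather*}
y_n=\frac1n\sum_{i=1}^{n-1}1_{\{x\ge x_i\}},\qquad m_n=\frac1n\sum_{i=1}^{n-1}\dot x_i\delta_{x_i},\\
P_n=x^{N-1}p_i\ \text{ on }(x_{i-1},x_i),\qquad\Pi_n=P_n+\frac1n\sum_{i=1}^{n-1}\dot x_i^2\delta_{x_i}.
\end{gather*}
Then, exactly,
\[
\partial_ty_n=-m_n,\qquad\partial_tm_n+\partial_x\Pi_n=\frac{N-1}xP_n,
\]
and $\int(\frac12\Pi_n+\nu P_n)$ is the energy of the chain.

Let $\Gamma_n$ be the continuous function with $\Gamma_n(0,t)=0$ and $\partial_x\Gamma_n=x^{N-1}g_i/V_i$ on $(x_{i-1},x_i)$. Then
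\[
P_n=x^{-\beta}(\partial_x\Gamma_n)^\gamma,\qquad|\Gamma_n-\Gamma(y_n)|\le C/n.
\]
The $\Gamma_n$ are equicontinuous in $x$, and the $y_n$ are uniformly Lipschitz in $t$ with values in $L^1$. Along a subsequence, therefore, $y_n\to y$ and $\Gamma_n\to\Gamma(y)$ locally uniformly, while $m_n,\Pi_n,P_n$ converge weakly as measures.

The linear equations and the energy bound pass to the limit. Weak lower semicontinuity gives $P\ge\wp$, and in particular $\vr\in L^\gamma$. For every continuous function $\xi(x,t)$ we have
\[
\Pi_n-P_n\ge2\xi m_n-\xi^2\partial_xy_n.
\]
This inequality also passes to the limit. It shows that $m$ is a function and that $\Pi-P\ge m^2/\vr$.

It remains to check the initial values. Clearly $y_n(\cdot,t_0)\to y(\cdot,t_0)$. Each cell initially has mass $1/n$, so $\int_{x_{i-1}}^{x_i}|m(x,t_0)|\,dx\le Cn^{-1/2}$, and hence $m_n(t_0)\rightharpoonup m(t_0)$. Since $\int\varphi\,m_n$ is uniformly Lipschitz in $t$ for $\varphi\in C_c^1(0,1)$, the limit has the prescribed initial momentum.
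\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} D. W. Boutros and S. Markfelder, Non-uniqueness of global-in-time admissible weak solutions to the isentropic compressible Euler equations for a dense set of initial data, arXiv:2606.14308.
\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, Solution semiflow to the isentropic Euler system, Arch. Ration. Mech. Anal. 235 (2020), 167--194.
\bibitem{Chen97} G.-Q. Chen, Remarks on spherically symmetric solutions of the compressible Euler equations, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 243--259.
\bibitem{ChenGlimm} G.-Q. Chen and J. Glimm, Global solutions to the compressible Euler equations with geometrical structure, Comm. Math. Phys. 180 (1996), 153--193.
\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial data, Comm. Math. Phys. 338 (2015), 771--800.
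\bibitem{CW} G.-Q. Chen and Y. Wang, Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density, Arch. Ration. Mech. Anal. 243 (2022), 1699--1771.
\bibitem{CVY} R. M. Chen, A. F. Vasseur and C. Yu, Nonuniqueness for continuous solutions to 1D hyperbolic systems, arXiv:2407.02927.
\bibitem{Chiodaroli} E. Chiodaroli, A counterexample to well-posedness of entropy solutions to the compressible Euler system, J. Hyperbolic Differ. Equ. 11 (2014), 493--519.
\bibitem{Cialdea} G. Cialdea, Nonlinear stability of the Guderley imploding shock wave in radial symmetry, arXiv:2610.01690.
\bibitem{psystem} Convex integration solutions to the $p$-system with one entropy, preprint, arXiv:2612.47080.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010), 225--260.
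\bibitem{DiPerna} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, Comm. Math. Phys. 91 (1983), 1--30.
\bibitem{Faraco} D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.
\bibitem{Feireisl} E. Feireisl, The Euler system of gas dynamics, arXiv:2603.29619.
\bibitem{FKKM} E. Feireisl, C. Klingenberg, O. Kreml and S. Markfelder, On oscillatory solutions to the complete Euler system, J. Differential Equations 269 (2020), 1521--1543.
\bibitem{Glimm} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, Comm. Pure Appl. Math. 18 (1965), 697--715.
\bibitem{Guderley} G. Guderley, Starke kugelige und zylindrische Verdichtungsst\"o\ss e in der N\"ahe des Kugelmittelpunktes bzw.\ der Zylinderachse, Luftfahrtforschung 19 (1942), 302--311.
\bibitem{HLY} F. Huang, T. Li and D. Yuan, Global entropy solutions to multi-dimensional isentropic gas dynamics with spherical symmetry, arXiv:1711.04430.
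\bibitem{KMS} B. Kirchheim, S. M\"uller and V. \v Sver\'ak, Studying nonlinear pde by geometry in matrix space, in Geometric Analysis and Nonlinear Partial Differential Equations, Springer, 2003, 347--395.
\bibitem{Krupa} S. G. Krupa, The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture, arXiv:2609.09353.
\bibitem{LW} P. G. LeFloch and M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, J. Math. Pures Appl. 88 (2007), 389--429.
\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49 (1996), 599--638.
\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994), 415--431.
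\bibitem{Liu} T.-P. Liu, Solutions in the large for the equations of nonisentropic gas dynamics, Indiana Univ. Math. J. 26 (1977), 147--177.
\bibitem{Lu} Y.-G. Lu, Compensated compactness method on non-isentropic polytropic gas flow, arXiv:2004.01842.
\bibitem{Majda} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid I: smooth self-similar inviscid profiles, Ann. of Math. 196 (2022), 567--778.
\bibitem{MS} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, Ann. of Math. 157 (2003), 715--742.
\bibitem{Schrecker} M. R. I. Schrecker, Spherically symmetric solutions of the multi-dimensional, compressible, isentropic Euler equations, arXiv:1901.09736.
\bibitem{Smoller} J. Smoller, Shock Waves and Reaction-Diffusion Equations, 2nd ed., Springer, 1994.
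\bibitem{Temple} B. Temple, Solutions in the large for the nonlinear hyperbolic conservation laws of gas dynamics, J. Differential Equations 41 (1981), 96--161.
\bibitem{Tsuge} N. Tsuge, Global $L^\infty$ solutions of the compressible Euler equations with spherical symmetry, J. Math. Kyoto Univ. 46 (2006), 457--524.
\bibitem{vN} J. von Neumann, Proposal and analysis of a new numerical method for the treatment of hydrodynamical shock problems (1944), in Collected Works, Vol. VI, Pergamon, 1963.
\end{thebibliography}

\end{document}
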